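\documentclass[11pt]{amsart}

\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newcommand{\fieldk}{\Bbbk}
\newcommand{\Pf}{P^{\mathrm f}}
\newcommand{\avg}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Macaulay orders on truncated colored quotient rings]{Hilbert functions of truncated colored quotient rings for arbitrary orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chong characterized the colored quotient rings that are Macaulay-Lex for one fixed order of the variables. We solve this problem for every order of the variables and every truncation by powers of the variables. We then allow arbitrary orderings of the monomials, and we determine which truncations satisfy an analogue of Macaulay's theorem. This second classification leaves one explicit family undecided, and it is complete whenever the truncation is constant on each color. In particular, we find all finite color classes for which $\mathbf a$-colored complexes satisfy a Kruskal-Katona theorem. The positive cases give a common generalization of the theorems of Frankl-F\"uredi-Kalai and Leck.
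\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:intro}
Macaulay~\cite{Mac} described the Hilbert functions of graded ideals in a polynomial ring $S$ over a field $\fieldk$ by showing that each of them is attained by a lex ideal. A quotient of $S$ by a monomial ideal is called {\it Macaulay-Lex} if it has the same property, and Mermin and Peeva~\cite{MP} asked which quotients do. The classical examples are the quotients by powers of the variables, due to Clements and Lindstr\"om~\cite{CL}. Further examples are the colored squarefree rings of Mermin and Murai~\cite{MM}, which come from the Frankl-F\"uredi-Kalai theorem~\cite{FFK}.

Chong~\cite{Chong} placed these examples in one class. Let $X=X_1\sqcup\dots\sqcup X_n$ be a finite set of variables divided into {\it colors}, with $|X_i|=\lambda_i$, and let $1\le a_i\le\infty$. The {\it colored quotient ring} of type $\mathbf a=(a_1,\dots,a_n)$ and composition $(\lambda_1,\dots,\lambda_n)$ is $W=\fieldk[X]/\sum_i\langle X_i\rangle^{a_i+1}$. Chong fixed an order on $X$ and proved that, for finite $\mathbf a$, the ring $W$ is Macaulay-Lex exactly in two cases. In the {\it mixed} case, $a_1\le\dots\le a_n$ and $a_i=1$ whenever $\lambda_i>1$. In the {\it hinged} case, $a_1\le\dots\le a_n$ and $\lambda_i=1$ for $i>1$. He also introduced the {\it truncations}
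\[
W(\phi)=W/\langle x^{\phi(x)+1}:x\in X\rangle,\qquad \phi:X\to\{1,2,\dots,\infty\},
\]
and showed that many of them are not Macaulay-Lex for his order.

The failure of one order says little about the others. Call a monomial quotient $R$ of $S$ {\it Macaulay} if the monomials of each degree can be linearly ordered, in any way, so that for every graded ideal $I$ the last $\dim I_d$ monomials of each degree $d$ together span an ideal. This is the ring version of a Macaulay poset~\cite{BL,Engel,Kuz}. It is equivalent to the existence of a poset embedding of Hilbert functions in the sense of Caviglia and Kummini~\cite[Sec.~2]{CK}, who observed that $\fieldk[x,y,z]/(\langle x,y\rangle^3+\langle z^2\rangle)$ has none. The extra freedom matters. Leck~\cite{Leck} proved, with an order that is not lexicographic, that $W(\phi)$ is Macaulay if $\phi\equiv1$ and $\lambda_i\le a_i+1$ for all $i$. See~\cite{Kuz,Beall} for more recent constructions of Macaulay rings.

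In this paper, we study all truncations under all orders. We need some terminology.

\begin{definition}
The {\it height} of a variable $x\in X_i$ is $e(x)=\min\{\phi(x),a_i\}$. The color $X_i$ is {\it binding} if $a_i<\sum_{x\in X_i}e(x)$, and the variables of the other colors are {\it chain variables}. A binding color with heights $e_1\ge\dots\ge e_\lambda$ and $a_i=a$ is denoted by $T(e_1,\dots,e_\lambda;a)$. Its {\it rank} is $a$, and its {\it index} is
\[
\iota=\max\{1,\ a+1-e_2-\dots-e_\lambda\}.
\]
It is a {\it star} if $a=1$. It is {\it squarefree} if $e_1=1$, and then its {\it excess} is $\lambda-a$. A {\it circuit} is a squarefree binding color of excess $1$. Finally, $L_e:=T(e,1;e)$.
\end{definition}

Given a linear order on $X$, we list the variables from smallest to largest, so that lex ideals favor the later variables. A variable is {\it secondary} if it lies in a binding color and is not the first variable of that color. All other variables are {\it primary}. Our first main result has no restriction on the type, the composition, the truncation or the order of the variables.

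\begin{theorem}\label{thm:lex}
The ring $W(\phi)$ is Macaulay-Lex for a given order of the variables if and only if the following conditions hold.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item The heights weakly decrease, and the primary variables precede the secondary ones.
\item If $x$ is the first variable of a binding color of index $\iota$, then every primary variable after $x$ has height at most $\max\{1,\iota-1\}$.
\item If there are two or more binding colors, then all of them are stars, except possibly for one circuit of rank at least $2$. The variables of this circuit precede the secondary variables of the stars. For each $j$, the $j$-th variable of a star precedes the $(j+1)$-th variable of every other star.
\end{enumerate}
\end{theorem}

Our second main result concerns arbitrary orderings of the monomials.

\begin{theorem}\label{thm:all}
Each of the following conditions implies that $W(\phi)$ is Macaulay.
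\begin{enumerate}[label=\textup{(M\arabic*)}]
\item There is no binding color; or there is exactly one, $T(e_1,\dots,e_\lambda;a)$, and every chain variable has height at least $e_2$.
\item All binding colors are squarefree. Each one of excess at least $2$ has the least rank among them, and if two have excess at least $2$, then both are stars.
\end{enumerate}
Conversely, if $W(\phi)$ is Macaulay, then \textup{(M1)}, \textup{(M2)} or the following condition holds.
\begin{enumerate}[label=\textup{(M\arabic*)},start=3]
\item There are at least two binding colors, they all have the same index $e\ge2$, and all but at most one of them equal $L_e$.
\end{enumerate}
In particular, if no color is an $L_e$ with $e\ge2$, for instance if $\phi$ is constant on each color, then $W(\phi)$ is Macaulay if and only if \textup{(M1)} or \textup{(M2)} holds.
\end{theorem}

Case (M3) does occur, and we do not decide which of its members are Macaulay; see Section~\ref{sec:remarks}. It cannot occur for $\phi\equiv\infty$ or $\phi\equiv1$, and these two cases give the following corollaries. In the first, a color with $a_i=\infty$ is regarded as $\lambda_i$ colors of one variable each.

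\begin{corollary}
A colored quotient ring is Macaulay if and only if it is mixed or hinged after a renumbering of the colors.
\end{corollary}

\begin{corollary}\label{cor:complex}
Let $V_1,\dots,V_n$ be disjoint finite sets with $|V_i|>a_i\ge1$. The simplicial complex of all sets $F\subseteq\bigcup_i V_i$ with $|F\cap V_i|\le a_i$ for all $i$ is a Macaulay poset if and only if, after a renumbering, either every $i$ satisfies $a_i=1$ or $|V_i|=a_i+1$, or every $i>1$ satisfies $a_1\le a_i=|V_i|-1$.
\end{corollary}

Corollary~\ref{cor:complex} contains the Frankl-F\"uredi-Kalai theorem (all $a_i=1$) and Leck's theorem (all $|V_i|=a_i+1$), and our proof uses neither. Its conditions say precisely that the colored quotient ring of type $\mathbf a$ and composition $(|V_i|-a_i)_i$ is mixed or hinged. That ring is an Artinian reduction of the face ring of the complex, and we show that its Macaulay-Lex property lifts to the complex.

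The paper is arranged as follows. Section~\ref{sec:orders} treats Macaulay orders in general. Section~\ref{sec:non} establishes the necessary conditions. Sections~\ref{sec:squarefree} and~\ref{sec:one} construct the orders for (M2) and (M1) respectively. Section~\ref{sec:proofs} completes the proofs of the main theorems, and Section~\ref{sec:remarks} contains further remarks.

\section{Macaulay orders}\label{sec:orders}
A {\it multicomplex} $P$ is a set of monomials in finitely many variables that is closed under taking divisors. Let $P_d$ be its part of degree $d$, and let $H(P)=\sum_d|P_d|t^d$. We put $[k]=1+t+\dots+t^{k-1}$. For $m\in P$, let $P\setminus m$ be the set of monomials of $P$ not divisible by $m$, and let $P:m=\{u:um\in P\}$. The {\it shadow} $\partial A$ of $A\subseteq P_d$ consists of the divisors of degree $d-1$ of members of $A$. Products of multicomplexes are taken on disjoint variables. The {\it chain} $C_b$ is $\{w^i:0\le i\le b\}$, where $b=\infty$ is allowed, and a product of chains is a {\it box}.

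Fix a linear order $\prec$ on each $P_d$. The {\it compression} of a subcomplex $M\subseteq P$ consists of the first $|M_d|$ monomials of each $P_d$. We call $\prec$ a {\it Macaulay order} if the compression of every subcomplex is a subcomplex. Equivalently, initial segments have the smallest shadows among sets of their size and degree, and their shadows are initial segments~\cite[Prop.~8.1.1]{Engel}. By passing to initial ideals, a monomial quotient ring is Macaulay if and only if its multicomplex of monomials has a Macaulay order. In particular, the field plays no role.

In the {\it lex order}, two monomials are compared at the last variable in which they differ, and the one with the larger exponent is later. We use this rule for monomials of different degrees as well. The Clements-Lindstr\"om theorem~\cite{CL} states that the lex order on a box is Macaulay if the lengths of the chains weakly decrease. This remains true if all monomials above some degree are discarded.

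Suppose now that $P\ne\{1\}$ has a Macaulay order. Its {\it pivot} is the last monomial of degree $1$. For the following observation, compare~\cite[Sec.~2]{CK}.

\begin{lemma}\label{lem:pivot}
The multiples of the pivot $y$ form a final segment in every degree, and the induced orders on $P\setminus y$ and $P:y$ are Macaulay.
\end{lemma}

\begin{proof}
The compression of $P\setminus y$ does not contain $y$. So it lies in $P\setminus y$, and equals it by counting. This proves the first two assertions. If $M$ is a subcomplex of $P:y$ with compression $M'$, then $(P\setminus y)\cup yM$ is a subcomplex of $P$ with compression $(P\setminus y)\cup yM'$. Hence $M'$ is a subcomplex.
\end{proof}

We extend $\prec$ to all of $P$ recursively, by listing $P\setminus y$ first and $y(P:y)$ second. The extended order refines divisibility, and it extends a lex order to the lex order. Put $m_0=1$, and as long as $P:m_j\ne\{1\}$, let $m_{j+1}$ be $m_j$ times the pivot of $P:m_j$. By Lemma~\ref{lem:pivot}, the multiples of $m_j$ form a final segment. Thus $m_j$ is the last monomial of degree $j$, and both $P\setminus m_j$ and $P:m_j$ are Macaulay.

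\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $m\in P_j$, then $H(P:m)-H(P:m_j)$ has non-negative coefficients.
\item If $m\prec u$ and $\deg m\le\deg u$, then $m$ divides some $u'\preceq u$ with $\deg u'=\deg u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The compression of $P\setminus m$ misses $m_j$, so it lies in $P\setminus m_j$. This gives (i). For (ii), we may assume $m\ne1$, and by induction that the pivot $y$ divides $u$ but not $m$. Take the initial segment of $P_{\deg u}$ ending at $u$. Its iterated shadow in degree $\deg m$ is an initial segment containing a multiple of $y$, so it contains $m$.
\end{proof}

The next result is known in essence. The case $b=\infty$ for lex orders is due to Shakin~\cite{Shakin} and Mermin-Peeva~\cite[Thm.~4.1]{MP}, and the extension to embeddings and to finite $b$ is due to Caviglia and Kummini~\cite[Sec.~3]{CK}. We give a proof because we need the order explicitly.

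\begin{proposition}\label{prop:chain}
Let $P$ have a Macaulay order, and suppose that no exponent in $P$ exceeds $b\le\infty$. Order the monomials $mz^i$ of each degree of $P\times C_b$ by their parts $m\in P$. This order is Macaulay. If the order on $P$ is lex, then it is the lex order with $z$ as the first variable.
\end{proposition}

\begin{proof}
Among the subsets of $(P\times C_b)_d$ of a given size with smallest shadow, choose $A$ with the largest total exponent of $z$. Let $M$ be the subcomplex generated by $A$, and fix a variable $x$ of $P$. The fiber of $M$ over a monomial $m$ in the remaining variables is a subcomplex of $C_b\times C_\ell$, where $\ell\le b$ is maximal with $mx^\ell\in P$. Compress all fibers in $C_b\times C_b$, using the lex order with $z$ before $x$. They stay in their boxes and remain nested, so we obtain a subcomplex with the same Hilbert series. By the choice of $A$, its part of degree $d$ is $A$. Writing $A=\bigsqcup_iA_iz^i$, we conclude that $\partial A_i\subseteq A_{i+1}$ for $i<b$. Therefore
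\begin{equation}\label{eq:chain}
|\partial A|=|A|-|A_0|+|\partial A_b|,
\end{equation}
where $A_\infty=\emptyset$. Replacing each $A_i$ by an initial segment preserves the inclusions and does not increase \eqref{eq:chain}. So we may assume that each $A_i$ is initial.

Let $I=\bigsqcup_iI_iz^i$ be the initial segment of size $|A|$. It also satisfies \eqref{eq:chain}. If $u\in A_i\setminus I_i$ and $j>i$, then every $m\in I_j$ precedes $u$, so $m\in A_j$ by Lemma~\ref{lem:basic}(ii). Thus $A_i\supsetneq I_i$ implies $A_j\supseteq I_j$ for all $j>i$. Since $|A|=|I|$, this forces $A_0\subseteq I_0$ and $A_b\supseteq I_b$. Hence $|\partial I|\le|\partial A|$.

Finally, suppose that $mz^j$ has degree $d-1$ and precedes a member of $\partial I$. Then $m\prec u$ for some $uz^i\in I$. If $j<b$, then $mz^{j+1}\in I$. If $j=b$, then $\deg m<\deg u$, and Lemma~\ref{lem:basic}(ii) gives a variable $x$ with $mx\preceq u$, so that $mxz^b\in I$. Thus $\partial I$ is initial.
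\end{proof}

\section{Non-Macaulay truncations}\label{sec:non}
From now on, we identify a truncation with its multicomplex $P$, and a binding color with the corresponding factor. Thus $P$ is a product of chains and binding colors, and so are $P\setminus y$ and $P:y$ for every variable $y$. Note that $P:y$ lowers the height of $y$ and the rank of its color by one, and that the other heights in this color are then capped at the new rank. For a factor $T$, we write $T:m$ for the corresponding factor of $P:m$. The {\it finite part} $\Pf$ is the product of all factors other than the infinite chains. We will often use
\[
H(L_e)=(1+t)[e]+t^e,\qquad L_e:y=C_{e-1}\quad\text{if }e(y)=1.
\]

\begin{lemma}\label{lem:index}
Let $y$ have the least height in a binding color $T$. Unless $T$ is a star or some $L_e$, the color $T:y$ is binding and has the same index as $T$.
\end{lemma}

\begin{proof}
Let $T=T(e_1,\dots,e_\lambda;a)$, and take $y$ to be the last variable. By assumption $a\ge2$, and $T:y$ has at least two variables. Either one of them has height $a-1$, or the sum of the heights drops by exactly one. So $T:y$ is binding. If $\lambda=2$ or $e_2<a$, then $e_2+\dots+e_\lambda$ drops by exactly one. Otherwise both indices are $1$.
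\end{proof}

For the rest of this section, $P$ is a truncation with a Macaulay order and pivot $y$.

\begin{lemma}\label{lem:facts}
\begin{enumerate}[label=\textup{(\roman*)}]
\item No variable has smaller height than $y$.
\item If there is a binding color, then $y$ lies in a binding color.
\item If $T(e_1,\dots,e_\lambda;a)$ is a binding color, then every chain variable has height at least $e_2$.
\item Suppose that $y$ and $y'$ have height $1$ and lie in distinct binding colors of ranks $a$ and $a'$. Then $a\le a'$. If both colors are stars, then that of $y$ has at least as many variables.
\item Suppose that $y$ lies in a color $L_e$, and let $T$ be another binding color, of index $\iota$. Then $\iota\ge e$, and the last binding member of the sequence $T:m_0,\ T:m_1,\dots$ is $L_\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a variable $x$, the series $H(P)-H(P:x)$ counts the $m\in P$ with $mx\notin P$, so it has order $e(x)$. Thus (i) follows from Lemma~\ref{lem:basic}(i).

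Let $T$ be a binding color not containing $y$. By (i) and Lemma~\ref{lem:index}, the last binding member $T_*=T:m_j$ of the sequence in (v) is a star or $L_\iota$, and $m_{j+1}=m_jy'$ with $y'$ of height $1$ in $T_*$. Let $F$ be the factor containing $y$, and suppose that $m_j/y$ has no variable from $F$. Applying Lemma~\ref{lem:basic}(i) to $m_jy'/y$, we find that
\begin{equation}\label{eq:compare}
H(F)\,H(T_*:y')-H(F:y)\,H(T_*)
\end{equation}
is zero or has a positive lowest coefficient.

Suppose that $y$ is a chain variable. By (i), it remains the pivot when we divide by it, so we may assume $F=C_1$. Then \eqref{eq:compare} is $-t^\iota$ if $T_*=L_\iota$, and it is $(1-\lambda)t$ if $T_*$ is a star with $\lambda$ variables. This proves (ii). Now let $F=L_e$. By (ii), the monomial $m_j/y$ has no variable from $F$. If $T_*$ is a star with $\lambda\ge3$ variables, then \eqref{eq:compare} is $t^e-(\lambda-1)t[e]$, which is impossible. So $T_*=L_\iota$, and \eqref{eq:compare} is $t^e[\iota]-t^\iota[e]$. This proves (v).

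For (iii), take a counterexample with $|\Pf|$ minimal, and call the binding color $T$. By (i) and (ii), $y$ lies in a binding color and $e(y)<e_2$. If $y\notin T$, or if $T\setminus y$ is binding, then $P\setminus y$ is a smaller counterexample. Otherwise $a\ge e_1+e_2$, and $P:y$ is one.

For (iv), let $T$ and $T'$ be the two colors. We have $H(T)=(1+t)H(T:y)+\gamma t^a$, where $\gamma=|(T\setminus y)_a|>0$, and similarly for $T'$. So $H(P:y')-H(P:y)$ is the product of $\gamma t^aH(T':y')-\gamma't^{a'}H(T:y)$ and a series with constant term $1$. Hence $a\le a'$, and $\gamma\ge\gamma'$ if $a=a'$.
\end{proof}

We need one more test. Let $\avg U$ denote the average degree of a finite set $U$ of monomials. By Lemma~\ref{lem:facts}(i), the order on $P$ compares finite parts first. Segments of $\Pf$ refer to the extended order.

\begin{lemma}\label{lem:average}
\begin{enumerate}[label=\textup{(\roman*)}]
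\item If $K$ is a finite truncation and $\emptyset\ne U\subsetneq K$ is closed under taking multiples in $K$, then $\avg U>\avg K$.
\item Suppose that $K=\Pf$ is a box whose heights are at least $2$. If $U$ is a final segment of $K$ with $0<|U|<|K|/3$, then $\avg U>\avg K+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Finite ranked posets with the normalized matching property and log-concave rank numbers are closed under products, by the theorem of Harper and Hsieh-Kleitman~\cite[Sec.~4.6]{Engel}. They include the chains, and they are closed under discarding the top ranks. So $K$ is such a poset, and $|U_d|/|K_d|$ weakly increases with $d$. It is not constant, which proves (i).

In (ii), let the pivot have height $b$. By Lemma~\ref{lem:facts}(i), the order sorts $K$ first by the exponent of the pivot. If $b=2$, then $U$ is a proper part of the top slice, and (i) applies to that slice. If $b\ge3$, then this exponent has a larger average over $U$ than over the last half of $K$, where its average is $\frac b2+\frac1{b+1}\sum_{i=0}^b|i-\frac b2|\ge\frac b2+1$. By (i), the other variables contribute at least their average over $K$.
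\end{proof}

The following is a version of the maximum weight ideal property of Macaulay posets (cf.~\cite{BL}) that tolerates infinite chains.

\begin{lemma}\label{lem:weight}
Let $N$ be an initial segment of $\Pf$, let $D$ be a subcomplex of $\Pf$, and let $g=H(N)-H(D)$. If $g(1)>0$, then the last $g(1)$ members of $N$ have average degree at most $\avg g:=g'(1)/g(1)$.
\end{lemma}

\begin{proof}
Let $I$ be the initial segment of $\Pf$ of size $|D|$. We must show that $\sum_{m\in D}\deg m\le\sum_{m\in I}\deg m$. By Proposition~\ref{prop:chain}, we may assume $P=\Pf\times C_\infty^r$ with $r\ge2$. Let $M$ be the compression of $D\times C_\infty^r$. Suppose that $M$ misses a monomial whose finite part $m$ lies in $I$. In large degrees, $M$ then misses all its multiples, and hence all monomials whose finite part is later than $m$. So $|M_d|\le(|I|-1)d^{r-1}/(r-1)!+O(d^{r-2})$, which contradicts $|I|=|D|$. Thus $M\supseteq I\times C_\infty^r$, and for large $d$,
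\[
\sum_{m\in D}\binom{d-\deg m+r-1}{r-1}\ \ge\ \sum_{m\in I}\binom{d-\deg m+r-1}{r-1}.
\]
The leading terms agree, and the coefficients of $d^{r-2}$ give the assertion.
\end{proof}

In particular, by Lemma~\ref{lem:average}(i), the segment $N$ cannot end with a multiple $mK$ of a finite truncation $K$ such that $|K|>g(1)$ and $\deg m+\avg K\ge\avg g$. We call such an $mK$ a {\it forbidden tail}.

\begin{theorem}\label{thm:necessary}
Suppose that $P$ has at least two binding colors. Then either \textup{(M2)} holds, or the pivot lies in a color $L_e$ with $e\ge2$ and all binding colors have index $e$.
\end{theorem}

\begin{proof}
We use induction on $|\Pf|$. Squarefree binding colors have index $1$, so the two alternatives exclude each other.

\smallskip
{\it Step 1: the pivot $y$ lies in a color $L_e$ with $e\ge1$.} We must show that the other binding colors have index $e$, and that they are circuits if $e=1$. By Lemma~\ref{lem:facts}(v), their indices are at least $e$, and any squarefree one is a circuit.

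First, the pivot $y'$ of $P\setminus y$ does not lie in a color $L_\iota$ with $\iota>e$. Otherwise write $\Pf=L_e\times L_\iota\times Q$, and take $N=\Pf\setminus y$ and $D=\Pf\setminus y'$ in Lemma~\ref{lem:weight}. Then $g=t^{e+1}[\iota-e]H(Q)$ and $\avg g=\frac12(e+\iota+1)+\avg Q$, so $y'(C_e\times C_{\iota-1}\times Q)$ is a forbidden tail. If there are at least two other binding colors, then this observation and the induction hypothesis for $P\setminus y$ complete Step~1.

So let $\Pf=L_e\times T\times B$, where $B$ is a box and $T$ is binding of index $\iota$. By Lemma~\ref{lem:facts}(ii), the pivots following $y$ lie in $T$ as long as this color is binding.

Suppose that $\iota>e$. By the observation above, $T\ne L_\iota$. Hence $T:m_j=L_\iota$ for some $j\ge2$. Write $m_j=m_{j-1}z$ and $m_{j+1}=m_jy'$, and take $N=\Pf\setminus m_j$ and $D=\Pf\setminus(m_jy'/y)$. Then
\[
g=t^{j+e}[\iota-e]H(B),\qquad \avg g=j+\tfrac12(e+\iota-1)+\avg B.
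\]
Put $T^-=T:m_{j-1}$. The segment $N$ ends with $m_{j-1}K$, where $K=C_{e-1}\times(T^-\setminus z)\times B$. Since $T^-:z=L_\iota$, there are two possibilities, each with $\ell\in\{\iota,\iota+1\}$.
\begin{itemize}
\item $T^-=T(\ell,1,1;\iota+1)$. Then $T^-\setminus z$ is $C_\iota\times C_1$ or $L_{\iota+1}$. Dividing $K$ by its pivot leaves a copy of $C_{e-1}\times C_\iota\times B$. This copy, multiplied by a monomial of degree $j$, is a forbidden tail.
\item $T^-=T(\ell,2;\iota+1)$. Then $K=C_{e-1}\times C_\ell\times B$ and $j-1+\avg K\ge\avg g-1$. Lemma~\ref{lem:facts}(iii) for $P\setminus y$ gives $e\ge2$. Lemma~\ref{lem:facts}(i) for $P:m_{j-1}$ then shows that all heights in $K$ are at least $2$, so $e\ge3$. Hence $g(1)=(\iota-e)|B|<|K|/3$, and Lemma~\ref{lem:average}(ii) contradicts Lemma~\ref{lem:weight}.
\end{itemize}
Therefore $\iota=e$.

Suppose finally that $e=1$. By Lemma~\ref{lem:facts}(iii) for $P\setminus y$ and Lemma~\ref{lem:facts}(v), we have $T=T(e_1,1,\dots,1;a)$ with $a+1$ variables. Assume $e_1\ge2$. Then $T:m_{a-1}=T(2,1,1;2)$. Write $m_a=m_{a-1}y'$, and take $N=\Pf\setminus m_{a-1}$ and $D=\Pf\setminus(m_{a-1}y'/y)$. Then
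\[
g=t^{a-1}\big((1+2t)^2-(1+3t+4t^2)\big)H(B)=t^aH(B).
\]
If $a=2$, then $N=C_1\times T\times B$. If $a\ge3$, then $N$ ends with $m_{a-2}(T(\ell,1,1;3)\times B)$ for some $\ell\in\{2,3\}$. In both cases, two more pivots show that $N$ ends with $C_1\times B$ multiplied by a monomial of degree $a$. This is a forbidden tail. So $e_1=1$, and $T$ is a circuit.

\smallskip
{\it Step 2: the pivot $y$ lies in a binding color $T=T(e_1,\dots,e_\lambda;a)$ that is not an $L_e$.} By Lemma~\ref{lem:index}, at least one of $T\setminus y$ and $T:y$ is binding. By induction, the other binding colors are either all squarefree or all of one index $e\ge2$. Moreover, whichever of $T\setminus y$ and $T:y$ is binding is of the same kind.

Suppose that the others are squarefree. Then $e(y)=1$. If $e_1\ge2$, then $\lambda\ge3$ and $T\setminus y$ cannot be binding, so $a>e_1$. But then $T:y$ is binding and not squarefree. Hence $T$ is squarefree too. Condition (M2) concerns pairs of binding colors, and by induction it holds for the pairs not involving $T$. Suppose that it fails for $T$ and a color $T'$ of rank $a'$. Since $a\le a'$ by Lemma~\ref{lem:facts}(iv), both the rank and the excess of $T'$ are at least $2$. If $a\ge2$, then $T:y$ is binding of rank less than $a'$. If $a=1$, then so is $T\setminus y$. Either case contradicts the induction hypothesis. Thus (M2) holds.

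Suppose instead that the others have index $e\ge2$. We derive a contradiction. The color $T$ is not a star, since $T\setminus y$ would then be binding of index $1$. So $T:y$ is binding, both $T$ and $T:y$ have index $e$, and the pivot $y'$ of $P:y$ lies in a color $L_e$.

If $e(y)\ge2$, then $y'\in T$ by Lemma~\ref{lem:facts}(i). So $T:y=L_e$, $T=T(e_1,2;e+1)$ and $m_2=y^2$. In the Macaulay truncation $P\setminus y^2$, the pivot $y$ lies in $C_e\times C_1$ or in $L_{e+1}$. The former contradicts Lemma~\ref{lem:facts}(ii), and the latter contradicts the induction hypothesis.

If $e(y)=1$, then $\lambda\ge3$. The color $T\setminus y$ is not binding, since its index would be $e+1$. Hence $e_1=e<a$. By Lemma~\ref{lem:facts}(iv), no other color is $L_e$. So $T:y=L_e$ contains $y'$, and $T=T(e,1,1;e+1)$. In the Macaulay truncation $P\setminus yy'$, the color $T$ is replaced by $C_e\times L_1$, and the pivot lies in $L_1$. This again contradicts the induction hypothesis.
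\end{proof}

\section{Squarefree colors}\label{sec:squarefree}
Let $a_i\ge1$ and $c_i\ge0$ be integers for $1\le i\le n$. Let $\Delta$ be the simplicial complex that has $a_i+c_i$ linearly ordered vertices of color $i$, and whose faces have at most $a_i$ vertices of color $i$. We identify faces with squarefree monomials, so that $\Delta_d$ consists of the faces with $d$ vertices. Put $\rho=\sum_i a_i$. Let $E$ be the multicomplex of the colored quotient ring of type $(a_i)$ and composition $(c_i)$. Fix an order on the variables of $E$, and let $z_{i,1},\dots,z_{i,c_i}$ be those of color $i$, in this order.

A facet of $\Delta$ is given in color $i$ by a $0/1$ word $1^{k_0}01^{k_1}0\cdots01^{k_{c_i}}$ with $a_i$ ones. Assign to this word the monomial $z_{i,1}^{k_1}\cdots z_{i,c_i}^{k_{c_i}}$. Multiplying over the colors gives a bijection $F_m\leftrightarrow m$ between the facets and $E$. Call the vertices in the initial runs $1^{k_0}$ {\it free}, and let $R_m$ be the set of remaining vertices of $F_m$. Then $|R_m|=\deg m$.

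Each face $G$ lies in exactly one interval $[R_m,F_m]$, found by adding the first missing vertices of each color. Write $m=m(G)$. Removing a vertex of $R_m$ from $G$ makes $m(G)$ smaller in the lex order. So the lex order on $E$ gives a shelling of $\Delta$. We order the faces first by $m(G)$, and within each interval by any lex order on its free vertices.

\begin{theorem}\label{thm:transfer}
If the lex order on $E$ is Macaulay, then this order on $\Delta$ is Macaulay.
\end{theorem}

Artinian reductions of this kind were used by Novik~\cite{Novik} and Browder-Novik~\cite{BN} to study Cohen-Macaulay subcomplexes of skeleta of $\Delta$. We apply them to arbitrary families of faces, after adding a full skeleton to gain depth.

\begin{proof}
Let $1\le d<\rho$, and let $I$ be the initial segment of $\Delta_{d+1}$ ending at a face $G$. Every face of size $d$ in an earlier interval extends within that interval, so it lies in $\partial I$. Within the interval of $G$, the shadow is initial by the Clements-Lindstr\"om theorem. Hence $\partial I$ is initial.

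Now let $A\subseteq\Delta_{d+1}$ have size $\beta=|I|$, and put $\alpha=|\partial A|$. We must show that $|\partial I|\le\alpha$. Work over an infinite field. The face ring $\fieldk[\Delta]$ is Cohen-Macaulay, and it is the tensor product of the face rings of the colors. The quotient of the $i$-th factor by $a_i$ general linear forms is generated by $c_i$ linear forms. By the shelling, it has the Hilbert function of $\fieldk[z_{i,1},\dots,z_{i,c_i}]/\langle z_{i,1},\dots,z_{i,c_i}\rangle^{a_i+1}$, so it is isomorphic to this ring. Thus there is a $\rho$-dimensional space $V$ of linear forms such that $\fieldk[\Delta]/\langle V\rangle$ is the ring $\fieldk[E]$ with monomial basis $E$.

Let $\Gamma$ consist of $A$, $\partial A$, and all faces of $\Delta$ with at most $d-1$ vertices. By Smith's theorem~\cite{Smith}, the depth of a face ring is the largest $j$ for which the faces with at most $j$ vertices form a Cohen-Macaulay complex of dimension $j-1$. Skeleta of $\Delta$ are Cohen-Macaulay, so $\fieldk[\Gamma]$ has depth at least $d-1$. Put $r=\rho-d+1$. Since $\fieldk[\Gamma]/\langle V\rangle$ is Artinian, $V$ has a basis $\theta_1,\dots,\theta_\rho$ such that the $d-1$ forms $\theta_{r+1},\dots,\theta_\rho$ are a regular sequence on $\fieldk[\Gamma]$. The quotient $R$ of $\fieldk[\Gamma]$ by these forms has Hilbert series
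\[
(1-t)^{d-1}\sum_j|\Gamma_j|\frac{t^j}{(1-t)^j}=h(t)+\frac{\alpha t^d}{1-t}+\frac{\beta t^{d+1}}{(1-t)^2},
\]
where $h$ is a polynomial of degree less than $d$. So $\dim R_d=\alpha$ and $\dim R_{d+1}=\alpha+\beta$.

The forms $\theta_1,\dots,\theta_r$ are a regular sequence on $\fieldk[\Delta]/\langle\theta_{r+1},\dots,\theta_\rho\rangle$. Therefore the associated graded ring of $R$ with respect to $\langle\theta_1,\dots,\theta_r\rangle$ is a quotient of $\fieldk[E][\xi_1,\dots,\xi_r]$, with the same Hilbert function as $R$. By Proposition~\ref{prop:chain}, the multicomplex $E'=E\times C_\infty^r$ is Macaulay for the lex order that starts with $\xi_1,\dots,\xi_r$. Hence the initial segment $J\subseteq E'_{d+1}$ of size $\alpha+\beta$ satisfies $|\partial J|\le\alpha$. At most $\alpha$ members of $J$ are divisible by $\xi_1$. So $J$ contains the $\beta$-th monomial $u$ of $(E'\setminus\xi_1)_{d+1}$. If $u'\in E'_d$ and $u'\prec u$, then $\xi_1u'\prec u$, and thus $u'\in\partial J$. It follows that
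\begin{equation}\label{eq:transfer}
|\{u'\in E'_d:u'\prec u\}|\le\alpha.
\end{equation}

It remains to translate this back to $\Delta$. Encode a face by its monomial $m$ and its $0/1$ word on the ordered free vertices of $F_m$. A face of size $d$ has a word $1^{k_1}0\cdots01^{k_r}$, and we send it to $m\xi_1^{k_1}\cdots\xi_r^{k_r}$. A face of size $d+1$ has a word $1^{k_2}0\cdots01^{k_r}$, and we send it to $m\xi_2^{k_2}\cdots\xi_r^{k_r}$. These maps are order-preserving bijections $\Delta_d\to E'_d$ and $\Delta_{d+1}\to(E'\setminus\xi_1)_{d+1}$, and the second sends $G$ to $u$. Removing a vertex from a face either decreases $m$, or lowers one $k_j$ and preserves the later ones. So the first map sends $\partial I$ into the set in \eqref{eq:transfer}.
\end{proof}

\section{One binding color}\label{sec:one}
Let $T=T(e_1,\dots,e_\lambda;a)$ have variables $x,x_2,\dots,x_\lambda$, in this order. Let $B=C_{b_1}\times\dots\times C_{b_s}$ have variables $w_1,\dots,w_s$, where
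\[
e_1\ge b_1\ge\dots\ge b_s\ge e_2.
\]
Then $P=T\times B$ is the disjoint union of the {\it blocks} $\mu(C_{\ell(\mu)}\times B)$. Here $\mu$ runs over the monomials of $T$ in $x_2,\dots,x_\lambda$, and $\ell(\mu)=\min\{e_1,a-\deg\mu\}$ is the largest possible exponent of $x$. We write $\mu(p)$ for the block of $p$. Order the blocks by the lex order on $\mu$. Within a block, use the lex order for $w_1,\dots,w_s$ with $x$ inserted just after those $w_j$ that have $b_j>\ell(\mu)$. Each block is then ordered as in the Clements-Lindstr\"om theorem.

\begin{theorem}\label{thm:one}
This order on $T\times B$ is Macaulay.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:basic}(ii) to the box $C_{e_2}\times\dots\times C_{e_\lambda}$, and also take complements in this box. We obtain the following.
\begin{itemize}
\item[$(*)$] If $\mu\prec\mu'$ and $\deg\mu\le k\le\deg\mu'$, then $\mu$ has a multiple of degree $k$ that is $\preceq\mu'$, and $\mu'$ has a divisor of degree $k$ that is $\succeq\mu$.
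\end{itemize}
The {\it top} of a block is its unique monomial of largest degree. Any multiple of a top is again a top.

\smallskip
{\it Shadows of initial segments.} Let $I\subseteq P_d$ be initial, and let $u\in P_{d-1}$ precede a divisor of degree $d-1$ of some $q\in I$. If $\mu(u)=\mu(q)$, then $u\in\partial I$ by the Clements-Lindstr\"om theorem. Otherwise $\mu(u)\prec\mu(q)$, and $u\in\partial I$ is clear unless $u$ is a top. In that case, the $T$-part of $q$ has larger degree than that of $u$. So $\ell(\mu(u))=e_1$ and $\deg\mu(q)>\deg\mu(u)$. By $(*)$, there is $j$ with $\mu(u)x_j\preceq\mu(q)$. Then $ux_j\in P$ is a top and $ux_j\preceq q$. Thus $\partial I$ is initial.

\smallskip
{\it Reduction.} Call $A\subseteq P_d$ {\it block-initial} if it consists of the degree $d$ parts of some initial blocks and a proper subset $A'$ of the degree $d$ part of the next block. If $A'\ne\emptyset$, then that block has no top in degree $d$. So no member of $\partial A'$ is a top, and those in earlier blocks already lie in $\partial(A\setminus A')$. By the Clements-Lindstr\"om theorem, making $A'$ initial does not increase $|\partial A|$. It therefore suffices to find, for each size less than $|P_d|$, a block-initial set with smallest shadow. We use induction on $s$. The case $s=0$ is the Clements-Lindstr\"om theorem.

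\smallskip
{\it The case $s=1$.} If $d\le a$, then $P$ agrees in degrees $d$ and $d-1$ with the box on $x,w_1,x_2,\dots,x_\lambda$, whose lex segments are block-initial. If $d>a$, then multiplication by $w_1^{e_1-b_1}$ identifies $P_d$ and $P_{d-1}$ with two consecutive degrees of $T\times C_{e_1}$. The initial segments given by Proposition~\ref{prop:chain} are again block-initial.

\smallskip
{\it The case $s\ge2$.} We use compression and exchange, as in~\cite{CL,Chong}. Among the sets of a given size with smallest shadow, choose $A\subseteq P_d$ with the least sum of positions. Fix one of the $s+1$ factors $T,C_{b_1},\dots,C_{b_s}$. All fibers over this factor carry the same order, which is Macaulay by induction or by the Clements-Lindstr\"om theorem. Compressing the fibers preserves subcomplexes, so it leaves $A$ unchanged. Hence:
\begin{itemize}
\item[$(**)$] If $p\prec q$ in $P_d$ agree in one of the factors and $q\in A$, then $p\in A$.
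\end{itemize}
As there are at least three factors, this applies whenever $p$ and $q$ differ in at most two variables.

Let $p$ be the first monomial of $P_d\setminus A$, and let $q$ be the last monomial of $A$. If $A$ is not block-initial, then $\mu(p)\prec\mu(q)$. Put $w=w_1$ and $b=b_1$. Let $z_p$ and $z_q$ be the first variables of the two blocks. The first variable of a block $\mu$ is $x$ if $\ell(\mu)\ge b$, and $w$ otherwise.

We claim that $z_q$ divides $q$. Suppose not, and let $\delta=d-\deg\mu(q)$. Starting from $q$, we can raise the exponent of $w$ by taking units from the later variables of the block. If $z_q=x$, we can also lower it by moving units to $x$, since $\ell(\mu(q))\ge b$. These moves produce earlier monomials. By $(**)$, the set $A$ meets the block of $q$ in monomials with every $w$-exponent from $0$ to $\min\{b,\delta\}$. Since $p\notin A$, the $w$-exponent $i$ of $p$ exceeds $\delta$, and $\mu(q)w^\delta\in A$. By $(*)$, there is a divisor $\mu'\succeq\mu(p)$ of $\mu(q)$ of degree $d-i$. Then $p\preceq\mu'w^i\prec\mu(q)w^\delta$, and two applications of $(**)$ give $p\in A$. This proves the claim.

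We also claim that $pz_p$ lies in the block of $p$. Suppose not, so that $z_p$ has its largest possible exponent in $p$. Let the top of this block have degree $d+\kappa$. The reverse moves show that $P_d\setminus A$ meets the block of $p$ in monomials with every $w$-exponent from $b-\min\{b,\kappa\}$ to $b$. Since $q\in A$, its $w$-exponent is $b-i$ with $i>\kappa$, and
\[
p'=\mu(p)\,x^{\ell(\mu(p))}\,w^{b-\kappa}w_2^{b_2}\cdots w_s^{b_s}\notin A.
\]
The $T$-part of $q$ has degree at least $\deg\mu(p)+\ell(\mu(p))+i-\kappa$. Hence $\ell(\mu(p))=e_1$, and $\deg\mu(q)\ge\deg\mu(p)+i-\kappa$. By $(*)$, there is a multiple $\mu'\preceq\mu(q)$ of $\mu(p)$ of degree $\deg\mu(p)+i-\kappa$. Then $p''=\mu'x^{e_1}w^{b-i}w_2^{b_2}\cdots w_s^{b_s}$ lies in $P_d$ and satisfies $p'\prec p''\preceq q$. Two applications of $(**)$ give $p'\in A$. This proves the second claim.

Now replace $q$ by $p$ in $A$. The monomial $q/z_q$ leaves the shadow, because $q$ is its first multiple of degree $d$. For every variable $v\ne z_p$ dividing $p$, the monomial $pz_p/v$ lies in $P$ and precedes $p$, so $p/v$ is already in $\partial(A\setminus\{q\})$. Thus the shadow does not grow, while the sum of positions decreases. This contradiction shows that $A$ is block-initial.
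\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{lemma}\label{lem:stars}
Consider a product of stars and copies of $C_1$, possibly with one circuit of rank $a\ge2$. Its lex order is Macaulay for every order of the variables satisfying \textup{(L1)} and the order conditions in \textup{(L3)}.
\end{lemma}

\begin{proof}
This product is a complex $\Delta$ as in Section~\ref{sec:squarefree}, where each $C_1$ has $a_i=1$ and $c_i=0$. The multicomplex $E$ is obtained by deleting the first variable of each star and each $C_1$, and replacing the circuit by $C_a$. Order its variables as in $\Delta$, with the variable of $C_a$ first. By induction on the number of variables and Proposition~\ref{prop:chain}, the lex order on $E$ is Macaulay.

Order the free vertices as in the given order. The order of Theorem~\ref{thm:transfer} then compares two faces first by the secondary variables of the stars. Next it compares the number of variables of the circuit that follow the last missing one. Finally it compares the free vertices. The second comparison is decided at a secondary variable of the circuit, and such a variable follows all primary ones. So this order is the lex order.
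\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Assume (M1). If there is no binding color, use the Clements-Lindstr\"om theorem. Otherwise, apply Theorem~\ref{thm:one} to the binding color and the chains of height at most $e_1$. Then add the other chains in increasing order of height by Proposition~\ref{prop:chain}.

Assume (M2), and let $\Delta$ be the product of the binding colors. In the corresponding multicomplex $E$, the colors of excess $1$ become chains. The remaining colors, if any, become a product of stars or a single color $T(a,\dots,a;a)$. This part has a Macaulay lex order, by Lemma~\ref{lem:stars} or by Macaulay's theorem, and its exponents do not exceed the heights of the chains. By Proposition~\ref{prop:chain}, $E$ has a Macaulay lex order. So $\Delta$ is Macaulay by Theorem~\ref{thm:transfer}, and Proposition~\ref{prop:chain} adds the chain variables.

Conversely, let $W(\phi)$ be Macaulay. If there is at most one binding color, then (M1) holds by Lemma~\ref{lem:facts}(iii). If there are more and (M2) fails, apply Theorem~\ref{thm:necessary} and delete the pivot, repeatedly, until one binding color remains. This gives (M3).
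\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lex}]
Assume (L1)--(L3). The case of no binding color is the Clements-Lindstr\"om theorem. If there are several, combine Lemma~\ref{lem:stars} and Proposition~\ref{prop:chain}. Suppose that there is exactly one, with first variable $x$ and index $\iota$. Apply Theorem~\ref{thm:one} to this color and the chain variables after $x$. Each $\ell(\mu)$ is either $0$ or at least $\max\{1,\iota-1\}$. So by (L2), the variable $x$ is first in every block in which it occurs, and the order is lex. Proposition~\ref{prop:chain} adds the variables before $x$.

Conversely, suppose that the lex order on $P$ is Macaulay. Let $v$ be a variable, and let $\mu\in P$ be a monomial in the variables after $v$. Let $P[v,\mu]$ be the restriction of $P:\mu$ to the variables up to $v$. By Lemma~\ref{lem:pivot}, its lex order is Macaulay, and its pivot is $v$ if $v\mu\in P$. Lemma~\ref{lem:facts}(i) for $P[v,1]$ shows that the heights weakly decrease.

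Suppose that a primary variable $v$ follows exactly $i\ge2$ variables of a binding color $T=T(e_1,\dots,e_\lambda;a)$. Choose $\mu$ in the later variables of $T$ with $a-\deg\mu=\min\{a,e_1+\dots+e_i-1\}$. In $P[v,\mu]$, the color $T$ is binding and the pivot is a chain variable. This contradicts Lemma~\ref{lem:facts}(ii), so (L1) holds. Next, let $v$ be a primary variable after the first variable $x$ of $T$. Choose $\mu$ in the secondary variables of $T$, of degree $\min\{a-1,e_2+\dots+e_\lambda\}$. In $P[v,\mu]$, the height of $x$ is positive and at most $\max\{1,\iota-1\}$. So (L2) follows from Lemma~\ref{lem:facts}(i).

Now suppose that there are several binding colors. The first variable of a binding color of index $\iota$ has height at least $\iota$. Hence (L2) excludes (M3), and (M2) holds. Let $T$ and $T'$ be binding colors of ranks $a,a'\ge2$, with last variables $v$ and $v'$, where $v'$ precedes $v$. Lemma~\ref{lem:facts}(iv) for $P[v,1]$ gives $a\le a'$. The second variable $v''$ of $T$ precedes $v'$, since otherwise $P[v'',1]$ would violate Lemma~\ref{lem:facts}(ii). So $i\ge2$ variables of $T$ precede $v'$. For a suitable $\mu$ in the later variables of $T$, this color is binding of rank $\min\{a,i\}-1<a'$ in $P[v',\mu]$. This contradicts Lemma~\ref{lem:facts}(iv).

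Thus at most one binding color is not a star, and it is a circuit by (M2). The order conditions in (L3) follow from (L1) and Lemma~\ref{lem:facts}(iv) for $P[v,1]$, where $v$ is the last variable of the circuit or a secondary variable of a star.
\end{proof}

\section{Further remarks}\label{sec:remarks}
\subsection{The remaining family}
Case (M3) cannot be removed from Theorem~\ref{thm:all}. Consider $L_2\times L_2$ with colors $\{x,y\}$ and $\{u,v\}$, where $y$ and $v$ have height $1$. Order its monomials as follows:
\begin{gather*}
x,\ u,\ y,\ v;\qquad x^2,\ xu,\ u^2,\ yu,\ xy,\ xv,\ uv,\ yv;\\
x^2u,\ xu^2,\ yu^2,\ xyu,\ x^2v,\ xuv,\ xyv,\ yuv;\qquad x^2u^2,\ xyu^2,\ x^2uv,\ xyuv.
\end{gather*}
The shadows of initial segments are initial, and they attain the following bounds. In degree $2$, one, two and three variables support at most $1$, $3$ and $5$ monomials respectively. The divisibility graph between degrees $2$ and $3$ has the Hamiltonian cycle
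\[
x^2,\ x^2u,\ xu,\ xu^2,\ u^2,\ yu^2,\ yu,\ xyu,\ xy,\ xyv,\ yv,\ yuv,\ uv,\ xuv,\ xv,\ x^2v,
\]
so $|\partial A|\ge\min\{|A|+1,8\}$ for non-empty $A$ in degree $3$. In degree $4$, the eight quotients $m/x$ and $m/u$ are distinct, so $|\partial A|\ge2|A|$. Thus $L_2\times L_2$ is Macaulay. By Theorem~\ref{thm:lex}, no ring satisfying (M3) is Macaulay-Lex. Deciding which of them are Macaulay is the only case that Theorem~\ref{thm:all} leaves open.

\subsection{Infinite types}
For $\phi\equiv\infty$ and the order of the variables used in~\cite{Chong}, Theorem~\ref{thm:lex} returns the mixed and the hinged rings, together with the type $(\infty,\dots,\infty)$. In this last case $W$ is a polynomial ring, so it is Macaulay-Lex for every composition. It should be added to the list in~\cite[Thm.~1.2]{Chong} when infinite types are allowed.

\end{document}
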